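# Lifetime of Retrieval in a Neural Network with Adapting Synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractor network of Lattanzi, Nardulli, Pasquariello and Stramaglia, in which each neuron has $K$ inputs and the $n$-state synapses keep learning with probability of order $1/K$. Its flow equations were originally derived for strong dilution and $t\ll\log N$, neglecting synaptic correlations. We prove that they describe retrieval for a time exponential in $K$, and then fail. This holds in the diluted limit and on a large class of finite graphs, including the fully connected one. For $n=2$ the lifetime is $e^{K\Delta+o(K)}$, with an explicit $\Delta$ that is the same on all these graphs, throughout the retrieval phase. The pattern is lost by drift while the network stays ordered. Synaptic correlations strictly lower $\Delta$.

## 1. Introduction.

If the synapses of an attractor network stay plastic during retrieval, the recalled pattern is continually written back into them, errors included. Coupled dynamics of this kind were studied by Dong and Hopfield [1]. Lattanzi, Nardulli, Pasquariello and Stramaglia [2] used the stochastic synapses of Amit and Fusi [3]. They obtained flow equations with a stable retrieval state for a strongly diluted network, and left the fully connected case open. Mannarelli, Nardulli and Stramaglia [4] gave a mean-field treatment of the diluted network at a learning rate of order one.

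For other plastic networks there are now dynamical mean-field theories [5,6] and McKean–Vlasov limits [7,8], which concern bounded time intervals. Forgetting caused by a stream of new stimuli is analysed in [3,9]. Drift of a memory through transitions of single neurons was proposed in [10], on the basis of simulations and reduced models. Here we prove the flow equations of [2] and determine when they cease to hold. We know of no earlier proof of either statement.

The model is the following. Neuron $i$ has a spin $s_i=\pm1$ and a set $\partial i$ of $K$ other neurons as inputs. We write $\langle a_j\rangle_i=K^{-1}\sum_{j\in\partial i}a_j$. Each synapse $J_{ij}$, $j\in\partial i$, takes $n\ge2$ equally spaced values from $-1$ to $1$. Given the history $\mathcal F_t$, all updates are independent. The spin $s_i(t+1)$ has mean
$$\mu_i(t+1)=\tanh(g\,u_i(t)),\qquad u_i(t)=\langle J_{ij}(t)s_j(t)\rangle_i. \tag{1}$$
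Each synapse has a clock that rings with probability $q=c/K$. It then moves one level in the direction $s_i(t)s_j(t)$, if there is room. The inverse temperature is thus $g/K$, the scale of the transition found in [2]. We fix $g,c>0$ and let $K\to\infty$.

We treat two kinds of network.

- **Finite graphs.** These are arbitrary graphs with $\log N=o(K)$ in which each neuron feeds at most $DK$ others, with $D$ fixed. They include the fully connected network and, with probability tending to one, the random graphs of [2] of this size.
- **The tree.** This is the infinite tree of ancestors of a neuron, which is the limit $N\to\infty$ at fixed $K$ and $t$ [2,11].

The dynamics commutes with the map $G_i$ that reverses $s_i$ and all synapses incident to $i$. Such local symmetries appear in gauged neural networks [12], and Elitzur's theorem [13] suggests that they are eventually restored. By this symmetry we may take the stored pattern to be all $+1$. Initially all variables are independent. The spins have mean $\mu_i(0)=m(0)$ and the synapses have law $\rho(0)$.

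Let $W(z)=\mathbb 1+q(A+zA')$ be the transition matrix of a synapse that tries to move up with probability $q(1+z)/2$ and down with probability $q(1-z)/2$. Let $\mathcal J(t)$ be the mean of $\rho(t)$. For large $K$ the flow equations of [2] are
$$\rho(t+1)=W(m(t)^2)\rho(t),\qquad m(t+1)=\tanh(g\mathcal J(t)m(t)). \tag{2}$$

Section 2 states the results. Section 3 controls the local field by a cavity argument [14], completed in the Appendix. Section 4 treats general $n$. Sections 5 and 6 obtain the exact exponent for $n=2$, using exponential martingales and tilting in the manner of [15]. Section 7 concludes.

## 2. Stationary solutions and their lifetime.

Let $\mathcal J_*(z)$ be the mean of the invariant law of $W(z)$, and put $F(z)=\tanh(gz\mathcal J_*(z^2))$. Let $m>0$ satisfy $F(m)=m$ and $F'(m)<1$. We say that the flow *retrieves* if, uniformly for large $K$, both $m(t)$ and $\mathcal J(t)$ have a positive lower bound and $m(t)\to m$ as $t/K\to\infty$.

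Let $\mathcal D_i(t)$ be the total variation distance between the law of the network at time $t$ and its image under $G_i$. It does not increase with $t$. It bounds $|Es_i|$, $|EJ_{ij}|$ and $|Es_is_j|$ for $j\ne i$. So if it vanishes for all $i$, the overlap with the pattern is lost, even up to a global sign.

**Theorem 1.** *Let $n\ge2$ and suppose that the flow retrieves.*

*(a) For each $\varepsilon>0$ there is $\kappa>0$ with the following property. For large $K$, all $i$ and all $t\le e^{\kappa K}$, with probability at least $1-e^{-\kappa K}$, $\mu_i(t)$ is within $\varepsilon$ of $m(t)$ and the empirical law of $(J_{ij}(t))_{j\in\partial i}$ is within $\varepsilon$ of $\rho(t)$.*

*(b) There is $C$ such that $\mathcal D_i(t)\to0$ uniformly in $i$ and $t\ge e^{CK}$.*

Now let $n=2$. Then $\mathcal J_*(z)=z$, and fixed points solve $g=z^{-3}\operatorname{artanh}z$. The right side is strictly convex in $z^2$, with minimum $g_c\simeq2.017$ [2]. For $g>g_c$ there are two roots $m_u<m$, and $F'(m)=3gm^2(1-m^2)<1$. Since $a:=gm^2>1$, this gives $m^2>2/3$ and
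$$g(1-m^2)<1/2. \tag{3}$$

The flow retrieves whenever $m(0)>0$ and $\mathcal J(0)>m_u^2$. To see this, take $z\in(m_u,m)$ with $z^2<\mathcal J(0)$. Since $F(z)>z$, $m(t)$ exceeds $z$ after a bounded number of steps, during which $\mathcal J$ moves by $O(q)$. The region $m(t)\ge z$, $\mathcal J(t)\ge z^2$ is invariant. A lasting lower or upper bound $z$ on $m(t)$ improves in $O(K)$ steps to one arbitrarily close to $F(z)$. Iterating from $z$ and from $1$ gives convergence.

Define
$$H(x,p)=\log\sum_{\sigma=\pm1}\pi_\sigma e^{c\varphi_\sigma},\qquad \pi_\sigma=\frac{1+\sigma\tanh(gmx)}2,$$
$$\varphi_\sigma=w^-_\sigma(e^p-1)+w^+_\sigma(e^{-p}-1),\qquad w_\sigma^\pm=\frac{(1\mp x)(1\pm\sigma m)}4. \tag{4}$$
This function is strictly convex in $p$, with $H(x,0)=0$ and $\partial_pH(x,0)=\frac c2[x-m\tanh(gmx)]$. For $0<x<m^2$ it therefore has a unique positive zero $p(x)$. Put
$$\boxed{\Delta=\frac12\int_0^{m^2}p(x)\,dx},\qquad \Phi=\int_0^m(az-\operatorname{artanh}z)\,dz. \tag{5}$$

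**Theorem 2.** *Let $n=2$, $g>g_c$, $m(0)>0$ and $\mathcal J(0)>m_u^2$. For each $\eta>0$ the following limits hold uniformly in $i$ and in the stated range of $t$.*

*(a) For $t\le e^{(\Delta-\eta)K}$, both $\mu_i(t)-m(t)$ and $\langle J_{ij}(t)\rangle_i-\mathcal J(t)$ tend to $0$ in probability.*

*(b) For $t\ge e^{(\Delta+\eta)K}$, $\mathcal D_i(t)\to0$.*

*(c) For $K^2\le t\le e^{(\Phi-\eta)K}$, $|\mu_i(t)|\to m$ in probability.*

In (4), $\sigma$ is the postsynaptic spin shared by all synapses of one neuron. Neglecting the correlations it causes amounts to averaging over $\sigma$ inside the exponential. The zero then becomes
$$p_0(x)=2[\operatorname{artanh}(m\tanh gmx)-\operatorname{artanh}x].$$
Call the corresponding exponent $\Delta_0$. Since $\varphi_+\ne\varphi_-$ for $p>0$, Jensen's inequality gives $p(x)<p_0(x)$. Moreover
$$\tfrac12p_0(mz)=\int_z^{\tanh az}\frac{m\,dv}{1-m^2v^2}\le m(az-\operatorname{artanh}z).$$
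Hence
$$0<\Delta<\Delta_0\le m^2\Phi<\Phi. \tag{6}$$
So neglecting the correlations overestimates the lifetime by an exponential factor. Also, by (c), the network is still ordered long after the pattern is lost.

## 3. Fluctuations of the local field.

Vector norms are $\ell^1$ norms. Couple two synapses by giving them the same clock and the same random number for the direction. This shows that the mean level is nondecreasing in each past value of $z$. For equal values of $z$, the two synapses meet after $n-1$ consecutive moves in one direction. In $K$ steps this has probability bounded below. So a product of $k$ matrices $W(z_r)$ contracts differences of probability vectors by a factor $Ce^{-k/(CK)}$. We call this *mixing*.

Let $e_{ij}(t)$ be the unit vector indicating the level of $J_{ij}(t)$. Define
$$\rho_{ij}(t+1)=W(\mu_i(t)\mu_j(t))\rho_{ij}(t),\qquad \rho_{ij}(0)=\rho(0),$$
and let $\bar J_{ij}(t)$ be its mean. Neuron $i$ has a *$\delta$-fault* at time $t$ if, at that time,
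$$\|\langle e_{ij}-\rho_{ij}\rangle_i\|+\|\langle s_j(e_{ij}-\rho_{ij})\rangle_i\|>\delta .$$
Without such a fault, $|u_i-\langle\bar J_{ij}s_j\rangle_i|\le\delta$.

**Lemma 1.** *For each $\delta>0$ there is $\kappa(\delta)>0$ such that, for any fixed $B$ and large $K$, the probability that $B$ given distinct neurons have $\delta$-faults at given times $t_1,\dots,t_B$ is at most $e^{-\kappa(\delta)KB}$.*

The proof is in the Appendix.

The pattern currently held by the network is $\xi_i(t)=\operatorname{sign}y_i(t)$, with $\operatorname{sign}0=1$, where
$$y_i(t+1)=(1-q)y_i(t)+q\mu_i(t),\qquad y_i(0)=m(0).$$
Neuron $i$ has a *burst* at $t$ if $|\langle b_j(s_j(t)-\mu_j(t))\rangle_i|>\delta$ for one of the choices $b_j=\bar J_{ij}(t)$, $J_{ij}(t)$ or $\xi_j(t)$. Let $\mathcal G_t$ be generated by $\mathcal F_{t-1}$ and $J(t)$. Given $\mathcal G_t$, the spins $s_j(t)$ are independent. By Hoeffding's inequality, a burst has conditional probability at most $6e^{-K\delta^2/2}$.

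Put $L=\lceil K^{3/2}\rceil$. Call a probability *negligible* if it decays faster than every exponential in $K$. Two events have negligible probability.

- At least $\delta K$ clocks of a given neuron ring in one step. The bound is $2^Kq^{\delta K}$.
- Bursts occur at $K^{1/4}$ or more of $2L$ given times, at a given neuron or anywhere in a finite graph. The bound is $(12LNe^{-K\delta^2/2})^{K^{1/4}}$, with $N=1$ for a given neuron.

Below, $I=[m_-,m_+]=[m-\varepsilon,m+\varepsilon]$. For small $\varepsilon$ we have $F(m_-)>m_-$ and $F(m_+)<m_+$. We always choose $\delta\le\varepsilon$ after $\varepsilon$, and $K$ last.

## 4. Arbitrary number of synaptic states.

**Proof of Theorem 1(a).** Choose $T_0$ so that $|m(t)-m|\le\varepsilon/2$ for $t\ge T_0K$, and take $T_1>T_0$ large. Define
$$I(t)=\{z>0:|\log(z/m(t))|\le\varepsilon_t\},\qquad \varepsilon_t=C_1\delta e^{C_1qt},$$
for $t\le T_1K$, and $I(t)=I$ afterwards. A neuron is *on track* up to $t$ if $\mu_i(r)\in I(r)$ for all $r\le t$.

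Suppose that $i$ and all but $\delta K$ of its inputs are on track up to $t$, and that $i$ has no $\delta$-fault or burst at $t$. Then $u_i=\langle\bar J_{ij}\mu_j\rangle_i+O(\delta)$. We claim that $i$ is on track up to $t+1$.

For $t<T_1K$ and $j$ on track,
$$\|\rho_{ij}(t)-\rho(t)\|\le Cq\sum_{r<t}\varepsilon_r\le C\varepsilon_t/C_1 .$$
Since $\mathcal J(t)$ and $m(t)$ are bounded below,
$$\Big|\log\frac{u_i(t)}{\mathcal J(t)m(t)}\Big|\le(1+C/C_1)\varepsilon_t .$$
The map $v\mapsto\log\tanh(ge^v)$ has slope bounded away from $1$ when $v$ is bounded below. The claim follows for large $C_1$ and small $\delta$.

For small $\delta$ we also have $I(r)\subset I$ for all $r\ge T_0K$. So for $t\ge T_1K$, monotonicity and mixing put $\bar J_{ij}(t)$ between $\mathcal J_*(m_-^2)$ and $\mathcal J_*(m_+^2)$, up to an error that vanishes as $T_1$ grows. Hence $\mu_i(t+1)$ lies in $[F(m_-),F(m_+)]$ up to a small error, and therefore in $I$. This proves the claim.

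On a finite graph, a union bound now keeps all neurons on track up to time $e^{\kappa K}$, for some $\kappa>0$. On the tree the inputs of a neuron are independent. The probability $f(t)$ of having left the track thus satisfies
$$f(t+1)\le(t+1)e^{-3\kappa K}+2^Kf(t)^{\delta K},$$
and induction gives $f(t)\le e^{-\kappa K}$ for $t\le e^{\kappa K}$.

Finally, mixing gives $\|\rho_{ij}(t)-\rho(t)\|\le C\varepsilon$ when $i$ and $j$ are on track. In the absence of a fault this yields the statement on the synapses. ∎

For the loss of memory we use a reflection coupling. Let $P$ be the transition kernel over a window of fixed length. For a state $Z$, let $\omega(Z)$ be the mass of $P(Z,\cdot)\wedge P(G_iZ,\cdot)$. This common part is $G_i$-invariant, and the two remainders are images of each other under $G_i$. We can therefore couple the network with its mirror image as follows. In each window they merge with conditional probability $\omega(Z)$, and otherwise end it as mirror images again. The probability of no merger by time $t$ bounds $\mathcal D_i(t)$.

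**Proof of Theorem 1(b).** Neuron $i$ has $d\in[K,(D+1)K]$ incident synapses. Take a window of $(n-1)d+1$ steps. Require that no incident clock rings in the first step, and that they then ring one at a time, in $n-1$ complete rounds. There are $(d!)^{n-1}$ such schedules. Require also that at each ring $s_i$ equals the spin at the other end of the synapse, and that $s_i=1$ at the end. All incident synapses then end at $+1$.

Compare the rest of the network with the network from which $i$ is deleted. The latter has the same law from $Z$ and from $G_iZ$. In each step, the probability of any transition of the rest is at least $e^{-2gD}$ times its value with $i$ deleted. Each prescribed value of $s_i$ has probability at least $(1-\tanh g)/2$. Hence
$$\omega(Z)\ge(d!\,q^d)^{n-1}e^{-O(K)}\ge e^{-O(K)}$$
for every $Z$, because $d!\,q^d\ge(c/e)^d$. ∎

## 5. Persistence of order for $n=2$.

To find the exact exponent we must control the inputs of a neuron even after many of them have reversed. Fix $\Phi'\in(\Delta,\Phi)$ and a small $\theta>0$, before choosing $\varepsilon$. Constants do not depend on $\varepsilon$, $\delta$ or $K$.

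We use three definitions.

- Neuron $j$ is *settled* at $t$ if $\xi_j$ is constant on $[t-L,t]$ and $\xi_j\mu_j(r)\in I$ for all but $\sqrt K$ times $r$ in this interval.
- Time $t$ is *regular* for $i$ if $i$ has no burst at $t$, and all but $\delta K$ of its inputs are settled at $t$ and satisfy $\xi_j\mu_j(t)\in I$.
- Neuron $i$ is *sheltered* at $t$ if all but $\delta K$ of its inputs are settled at $t$, and all but $\sqrt K$ times in $[t-L,t]$ are regular for $i$.

Note that $q\sqrt K\to0$ and $qL\to\infty$. A settled neuron therefore has $|y_j|=m+O(\varepsilon)$, and keeps its sign at the next step.

Put $x_i=\langle J_{ij}\xi_j\rangle_i$ and $M_i=\langle\xi_js_j\rangle_i$. At a regular time,
$$M_i=m+O(\varepsilon),\qquad u_i=mx_i+O(\varepsilon). \tag{7}$$
For $n=2$ we have $\bar J_{ij}(t+1)=(1-q)\bar J_{ij}(t)+q\mu_i(t)\mu_j(t)$. So at a regular time without a $\delta'$-fault,
$$\Big|u_i(t)-\sum_{k=1}^Lq(1-q)^{k-1}c_k\,\mu_i(t-k)\Big|\le\delta'+4\delta \tag{8}$$
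for some $c_k\in[m_-^2,m_+^2]$. This is a delayed self-interaction of the kind found in [5].

Let
$$f_\pm(z)=\tanh\big(g(m_\pm^2z\pm6\delta)\big),\qquad z_0=\min\{m/8,\tanh(a\theta/2)\}.$$
By concavity of $\tanh$, for small $\delta$,
$$f_-(z)>z\ \text{ on }[z_0,m_-],\qquad f_+(z)<z\ \text{ on }[m_+,1]. \tag{9}$$

**Lemma 2.** *There is $\delta_1>0$, depending only on $g$, such that the following hold.*

*(a) While $i$ is sheltered and has no $\delta_1$-fault, $|y_i|$ cannot fall from $m/2$ to $m/4$.*

*(b) Suppose that $|y_i(t-3L)|\ge m/4$, and that on $[t-3L,t-1]$ neuron $i$ is sheltered and has no $\delta$-fault. Then $i$ is settled at $t$. If $t-1$ is regular, then also $\xi_i\mu_i(t)\in I$.*

*(c) Given $\mathcal F_t$, with probability at least $e^{-C\sqrt\varepsilon K}$ there is a time in $[t,t+L]$ at which $|y_i|\ge m/2$ or $i$ is not sheltered.*

**Proof.** (a) By (8), after a regular time the increment of $y=y_i$ is $q[\tanh(ay)-y]$, up to an error $q(g\delta_1+O(\varepsilon))$. For small $\delta_1$ it is at least a positive multiple of $q$ on $[m/4,m/2]$. The irregular times among any $L$ consecutive steps move $y$ by $o(1)$ in total. Negative $y$ is symmetric.

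(b) Take $y>0$. As in (a), $y$ stays above $m/8$, so $\mu_i(r+1)>0$ for regular $r$. After $L$ steps, negative values of $\mu_i$ have weight $o(1)$ in (8). From then on,
$$f_-(y(r))\le\mu_i(r+1)\le f_+(y(r))$$
for regular $r$. By (9), $y$ enters $I$ within $O(K)$ further steps and stays there. During the last $L+1$ steps we therefore have $\mu_i(r+1)\in I$ for every regular $r$.

(c) Let $X(r)=\langle J_{ij}(r)\xi_j(t)\rangle_i$. While $i$ is sheltered, $|X-x_i|\le2\delta$ on $[t,t+L]$. The conditional mean increment of $X$ is $q[s_i(r)\langle\xi_j(t)s_j(r)\rangle_i-X(r)]$. By (7), in the time $\tau=qr$,
$$\frac{dX}{d\tau}=m\mu_i-X+O(\varepsilon),\qquad \mu_i=\tanh(gmX)+O(\varepsilon). \tag{10}$$
More precisely, the integral form of (10) holds up to an error that is $o(1)$ in probability, uniformly on the window. Indeed, irregular times contribute $O(q\sqrt K)$. The remaining terms are martingales of total variance $O(L/K^2)$, to which Doob's inequality applies.

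Now clamp $s_i$ to $\sigma=\operatorname{sign}X(t)$ for $\lceil\sqrt\varepsilon K\rceil$ steps. The true path law is at least $e^{-C\sqrt\varepsilon K}$ times the clamped one. During the clamp, the first equation in (10) holds with $\sigma$ in place of $\mu_i$. At release we therefore have $\sigma X\ge cm\sqrt\varepsilon/2$. Since $a>1$, the drift in (10) now dominates the error $O(\varepsilon)$. It carries $X$ to $\sigma m^2+O(\varepsilon)$ in $O(K)$ steps, and $y_i$ follows to $\sigma m+O(\varepsilon)$. ∎

Let $E_i(t)$ be the event that every $r\in[t,t+L]$ is regular for $i$, with $i$ settled at $r$ and $\xi_i\mu_i(r)\in I$.

**Lemma 3.** *With probability tending to one, a given neuron is sheltered throughout $[3L,e^{\Phi'K}]$. Moreover $P(E_i(t))\to1$, uniformly in $i$ and $3L\le t\le e^{\Phi'K}-L$.*

This implies Theorem 2(c).

**Proof.** Say that $i$ *starts well* if on $[L,7L]$ it has $\mu_i\in I$, $y_i\ge m/2$, and no $\delta$-fault or burst. By Theorem 1(a) and Section 3, this fails with exponentially small probability.

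Put $R=e^{\kappa(\delta_1)K/2}$. A *delay* is a run of $R$ steps during which $i$ is sheltered and $|y_i|<m/2$. Since $\delta_1$ does not depend on $\varepsilon$, Lemma 2(c) makes a delay before $e^{\Phi'K}$ negligible for small $\varepsilon$.

Call $i$ *marked* at $t$ if it has a $\delta_1$-fault in $[t-3L-R,t]$ or a $\delta$-fault in $[t-3L,t]$. Among $B$ marked neurons, at least half have the same kind of fault. By Lemma 1, $B$ given neurons are therefore all marked at $t$ with probability at most $e^{-\kappa'KB}$, where $\kappa'>0$ does not depend on $B$.

Lemma 2(a) gives the following implication.

(∗) *If $i$ starts well, is sheltered without delay on $[3L,t-1]$, and is unmarked at $t$, then the conclusion of Lemma 2(b) holds at $t$.*

*The tree.* Let $f(t)$ be the probability that a neuron is unsettled at $t$ or has $\xi_i\mu_i(t)\notin I$. We have $f\le K^{-2}$ on $[2L,7L]$. Suppose this bound holds on $[2L,t-1]$. By independence, the probability that more than $\delta K$ inputs fail at one of these times is at most $e^{\Phi'K}2^KK^{-2\delta K}$. Frequent bursts are negligible too. So the neuron is sheltered on $[3L,t-1]$, except with negligible probability. By (∗), $f(t)$ is exponentially small. This closes the induction and gives both assertions.

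*Finite graphs.* Here the inputs can fluctuate together. Assume that all neurons start well, and put $M_*=\min_iM_i$. Let $t_*$ be the first time $t\ge7L$ at which one of the following happens:

1. at least $B$ neurons are marked;
2. a delay is completed;
3. bursts have occurred at $K^{1/4}$ or more of the last $2L$ times;
4. $M_*(t)\le\theta$.

For a large fixed $B$, the first three occur before $e^{\Phi'K}$ with vanishing probability, because $N=e^{o(K)}$.

We show by induction that all neurons are sheltered before $t_*$. By (∗), unmarked neurons are settled. If $i$ and $j$ are settled, then $\xi_i\xi_j\bar J_{ij}\in[m_-^2,m_+^2]$ up to $o(1)$. So for unmarked $i$, even during a burst,
$$\xi_iu_i=m^2M_i+O(\varepsilon). \tag{11}$$
As $M_*>\theta$, all but $B$ neurons have $\xi_j\mu_j\in[z_0,1]$ at the next step.

Suppose next that all but $B$ neurons have $\xi_j\mu_j\in[z,z']$, with $z>0$, at a time without bursts. Using $u_i=\langle\bar J_{ij}\mu_j\rangle_i\pm2\delta$, we get the same statement one step later for $[f_-(z),f_+(z')]$. By (9), a bounded number $\ell$ of such steps brings this interval into $I$. So $t$ is regular for every neuron unless a burst occurs in $[t-\ell,t]$. There are thus at most $(\ell+1)K^{1/4}\le\sqrt K$ irregular times in a window, which completes the induction.

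It remains to exclude $M_*\le\theta$. Let
$$V(z)=\int_z^m(av-\operatorname{artanh}v)\,dv\quad\text{on }[0,m],$$
extended by constants on both sides. Take $t<t_*$ and put $w=\min\{M_*(t),m\}$. By (11), all but $B$ neurons have $\xi_j\mu_j(t+1)\ge\tanh(aw)-C\varepsilon$. For $0\le z\le\tanh(aw)$, Chernoff's bound with parameter $aw-\operatorname{artanh}z$ gives
$$P(M_i(t+1)\le z\mid\mathcal F_t)\le e^{-K[\Lambda(z,w)-C\varepsilon]},\qquad \Lambda(z,w)=\int_z^{\tanh aw}(aw-\operatorname{artanh}v)\,dv .$$
The function $V(z)-\Lambda(z,w)$ has derivative $a(w-z)$, so it is largest at $z=w$. Summing over $i$ and over the $K+1$ values of $M_i$, we get
$$E[e^{KV(M_*(t+1))}\mid\mathcal F_t]\le N(K+1)\,e^{K[V(w)-\Lambda(w,w)+C\varepsilon]}.$$
On $[\theta,m-\theta]$, $\Lambda(w,w)$ has a positive lower bound. For small $\varepsilon$ the right side is therefore at most
$$e^{KV(M_*(t))}+e^{K[V(m-\theta)+2C\varepsilon]}.$$
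Also $M_*(7L)\ge m-\theta$. By Markov's inequality for the stopped process, the probability that the fourth event stops it before $e^{\Phi'K}$ is at most
$$2\exp K[\Phi'+V(m-\theta)+2C\varepsilon-V(\theta)].$$
This tends to zero for small $\theta$ and $\varepsilon$, since $V(0)=\Phi>\Phi'$. ∎

## 6. The reversal of a neuron.

Fix a neuron $i$ and a window $[t_0,t_0+L]$, and put $X(r)=\langle J_{ij}(r)\xi_j(t_0)\rangle_i$. Call $r$ *typical* if
$$\langle|\mu_j(r)-m\xi_j(t_0)|\rangle_i\le C\varepsilon,\qquad |\mu_i(r)-\tanh(gmX(r))|\le C\varepsilon .$$
This condition is $\mathcal G_r$-measurable. We discard the negligible event that $\delta K$ clocks of $i$ ring together. If $i$ is sheltered in the window, (7) shows that all but $O(\sqrt K)$ times are typical.

Let $\nu=\frac K2[X(r)-X(r+1)]$ be the net number of downward moves. Given $\mathcal G_r$ and $s_i(r)=\sigma$, the synapses of $i$ move independently. At a typical time, their probabilities of raising and of lowering $X$ sum to $cw^+_\sigma+O(\varepsilon)$ and $cw^-_\sigma+O(\varepsilon)$. Hence, for bounded $p$,
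$$\log E[e^{p\nu}\mid\mathcal G_r]=H(X(r),p)+O(\varepsilon). \tag{12}$$
At every time, $|\nu|$ is at most the number of rings, whose exponential moments are bounded uniformly in $K$.

**Proof of Theorem 2(a).** For $t\le3L$ use Theorem 1(a). For later times, let $U$ be smooth and nonincreasing on $[-1,1]$, with $U'=-(1-\theta)p(x)/2$ on $[\theta,m^2-\theta]$. By strict convexity, $H(x,(1-\theta)p(x))\le-2\gamma$ on this interval, for some $\gamma>0$.

The increment of $KU(X)$ is $-2U'(X)\nu+O(\nu^2/K)$, and it is also $O(|\nu|)$. By (12), the process
$$\exp\big[KU(X(r))+\gamma(r-t_0)-C\,\#\{\text{atypical times in }[t_0,r)\}\big]$$
is a supermartingale until $X$ leaves $[\theta,m^2-\theta]$.

With probability tending to one, $x_i(3L)=m^2+O(\varepsilon)$. Suppose that $x_i$ later falls to $2\theta$ while $i$ is sheltered. Let $t_0$ begin its last excursion below $m^2-2\theta$ before this happens. The steps of $x_i$ are $O(\delta)$, and $|X-x_i|\le2\delta$. So $X(t_0)\ge m^2-3\theta$, and $X$ remains in $[\theta,m^2-\theta]$ until it reaches $3\theta$ or the window ends. For each fixed $t_0$, these two outcomes have total probability at most
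$$e^{-K[U(3\theta)-U(m^2-3\theta)]+O(\sqrt K)}+e^{-\gamma L+O(K)}.$$
The bracket tends to $\Delta$ as $\theta\to0$. A union bound over $t_0$, together with Lemma 3, shows that $x_i>2\theta$ up to time $e^{(\Delta-\eta)K}$ with probability tending to one.

On this event (7) gives $\mu_i(r+1)\ge\tanh(gm\theta)$ for regular $r$, so $\xi_i$ remains $+1$. On $E_i(t)$ we then have $\mu_i(t)\in I$ and, by (7), $x_i(t)=m^2+O(\varepsilon)$. By Markov's inequality, all but $o(K)$ inputs also have $\xi_j(t)=1$. Hence $\langle J_{ij}(t)\rangle_i=m^2+O(\varepsilon)$. Since $\varepsilon$ is arbitrarily small, (a) follows. ∎

**Proof of Theorem 2(b).** Since $\mathcal D_i$ does not increase, we may assume $\Delta+\eta<\Phi'$. Cut $[3L,e^{(\Delta+\eta)K}]$ into windows of length $L$. Call the window starting at $t_0$ *favourable* if $P(E_i(t_0)\mid\mathcal F_{t_0})\ge1-\theta$. By Lemma 3 and Markov's inequality, at least half the windows are favourable with probability tending to one. By the reflection coupling, it is enough to show that in such a window
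$$\omega(Z(t_0))\ge e^{-(\Delta+\eta/2)K}. \tag{13}$$

By symmetry take $\xi_i(t_0)=-1$. Alongside the true network $Z$ we construct a process $Z'$ with $Z'(t_0)=G_iZ(t_0)$, whose variables carry primes. It copies from $Z$ all spins other than $s_i$ and all clocks other than those of the incoming synapses of $i$. We first steer neuron $i$ of $Z'$ across its barrier, and then merge $Z'$ with $Z$.

On $E_i(t_0)$, Hoeffding's inequality gives $u_i'=mX'+O(\varepsilon)$ throughout the window, except with probability $o(1)$. All times after $t_0$ are then typical for $Z'$.

*Steering.* Extend $p(x)$ by zero outside $(0,m^2)$. The extension is continuous, because $0<p<p_0$. Put $\hat p=p+\theta$. Then $H(x,\hat p(x))>0$ on $[0,1]$. By continuity it is at least some $h_0>0$ on $[-\theta',1]$, for some $\theta'>0$.

At a typical time, evaluate all functions at $x=X'(r)$ and $p=\hat p(x)$. Draw $s_i'(r)=\sigma$ with probability $\pi_\sigma e^{c\varphi_\sigma-H}$. Let each incoming clock ring with probability $qe^{p}$ if this would lower $X'$, $qe^{-p}$ if it would raise $X'$, and $q$ otherwise. Stop steering when $X'\le-\theta'$, at an atypical time, or after $L/4$ steps.

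Under this rule $\nu$ has mean $\partial_pH+O(\varepsilon)$. Relative to the true rule, the spin has relative entropy $E[c\varphi_\sigma]-H+O(\varepsilon)$. The clocks have relative entropy $p\,\partial_pH-E[c\varphi_\sigma]+O(\varepsilon)$. One step therefore costs
$$p\,\partial_pH-H+O(\varepsilon).$$

Let $\hat U(x)=\frac12\int_x^1\hat p$, so that $0\le\hat U\le\Delta+\theta$. The mean increment of $K\hat U(X')$ is $p\,\partial_pH+O(\varepsilon)$. By convexity, $p\,\partial_pH\ge H\ge h_0$. For small $\varepsilon$, this mean increment thus exceeds both the cost of the step and $h_0/2$. So the steering has total expected cost at most $K(\Delta+\theta)$, and expected duration $O(K)$. On $E_i(t_0)$ it ends with $X'\le-\theta'$, except with probability $o(1)$.

*Merging.* Afterwards, neuron $i$ of $Z'$ follows the true rule, with the same clocks and the same uniform random number as in $Z$. Equation (10) carries $X'$ to $-m^2+O(\varepsilon)$. So on $E_i(t_0)$, except with probability $o(1)$, both $u_i$ and $u'_i$ equal $-m^3+O(\varepsilon)$ in the second half of the window.

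Let $\alpha(r)$ be the fraction of incoming synapses on which $Z$ and $Z'$ differ, and let $b(r)=\mathbf 1\{s_i(r)\ne s_i'(r)\}$. We have $|u_i-u_i'|\le2\alpha$. While both fields are as above, (3) gives the conditional means
$$E\alpha(r+1)=(1-q)\alpha(r)+qb(r),\qquad Eb(r+1)\le0.6\,\alpha(r).$$
Hence $\psi=\alpha+\frac32qb$ contracts in mean by the factor $1-q/10$ at each step. A nonzero value of $\psi$ is at least of order $1/K$, and $Ke^{-qL/40}\to0$. So $\psi$ vanishes by time $t_0+3L/4$, except with probability $o(1)$, and it then stays zero. In the last quarter of the window every outgoing clock of $i$ rings, with probability $1-o(1)$. This makes the outgoing synapses agree as well. Altogether,
$$P\big(Z'(t_0+L)=Z(t_0+L)\mid\mathcal F_{t_0}\big)\ge1-2\theta. \tag{14}$$

*Total cost.* Apart from the steering, $Z'$ departs from the true dynamics only at the neurons fed by $i$. Their spins are drawn with the field $u_k$ instead of $u_k'$. Since $|u_k-u_k'|\le2/K$, this costs $O(LDK/K^2)=O(\sqrt K)$.

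Let $Q$ be the law of $Z'(t_0+L)$. Let $P_1$ and $P_2$ be the true $L$-step laws from $Z(t_0)$ and from $G_iZ(t_0)$. The chain rule and convexity of relative entropy give
$$\operatorname{Ent}(Q|P_2)\le K(\Delta+\theta)+O(\sqrt K).$$
Let $\Omega$ be the set on which $dP_2\le dP_1$, so that $\omega=P_2(\Omega)+P_1(\Omega^c)$. If $P_1(\Omega^c)\ge\theta$, then (13) holds. Otherwise (14) gives $Q(\Omega)\ge1-3\theta$. The entropy inequality
$$Q(\Omega)\log\frac1{P_2(\Omega)}\le\operatorname{Ent}(Q|P_2)+\log2$$
then yields (13) for small $\theta$. ∎

## 7. Conclusions.

The flow equations of [2] describe retrieval without any need for dilution, and they do so for a time exponential in $K$. Their retrieval state is metastable, even in the infinite diluted network. For two-state synapses its lifetime is $e^{K\Delta+o(K)}$, with $\Delta$ given by (5).

The exponent is independent of the graph because of (6). Reversing one neuron together with its synapses costs $\Delta$, whereas a collective collapse of the activity costs at least $\Phi>\Delta$. Synaptic correlations do not affect the limiting flow, as argued in [2], but they shorten the lifetime by an exponential factor.

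We have not determined the prefactor or the exact exponent for $n\ge3$. Finite graphs with exponentially many neurons are also not covered.

## Appendix

We prove Lemma 1. Here constants may depend on $\delta$.

By mixing, choose an integer $T$ such that any product of at least $TK$ matrices $W$ brings two probability vectors within $\delta/6$ of each other. Cut time into blocks of length $TK$, and group the neurons by the block containing their given time $t_i$. Keep the even or the odd blocks, whichever contain at least $B/2$ neurons.

For a group $S$, let $t_0$ be the start of the preceding block, and condition on $\mathcal F_{t_0}$. For the first block take $t_0=0$ and do not condition. The events of earlier retained blocks are $\mathcal F_{t_0}$-measurable. It therefore suffices to prove a conditional bound $e^{-\kappa K|S|}$, with $\kappa$ independent of $|S|$.

Let $\hat\rho_{ij}$ and $\tilde\rho_{ij}$ evolve by $W(s_is_j)$ and $W(\mu_i\mu_j)$ respectively. Both start from $e_{ij}(t_0)$, or from $\rho(0)$ in the first block. Then $\|\tilde\rho_{ij}-\rho_{ij}\|\le\delta/6$ at time $t_i$. Put $d_{ij}=e_{ij}-\hat\rho_{ij}$. A fault at $t_i$ implies one of
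$$\langle\|\hat\rho_{ij}-\tilde\rho_{ij}\|\rangle_i>\delta/6,\qquad \|\langle d_{ij}\rangle_i\|+\|\langle s_jd_{ij}\rangle_i\|>\delta/3. \tag{15}$$
Passing to a subset of at least half of $S$, we may assume that the same alternative holds for every $i\in S$.

*First alternative.* The difference $v=\hat\rho_{ij}-\tilde\rho_{ij}$ obeys
$$v(r+1)=W(\mu_i\mu_j)v(r)+q(s_is_j-\mu_i\mu_j)A'\hat\rho_{ij}(r).$$
By Gronwall's inequality, $\|v\|$ is at most a constant times the largest norm of a partial sum of the last term. Apart from its first summand, that sum is a martingale with $O(K)$ increments of size $O(1/K)$.

Each $i\in S$ has of order $K$ inputs with $\|v\|>\delta/12$, so we can choose disjoint pairs $(i,j_i)$ with this property. There are $K^{O(|S|)}$ choices of pairs, times, vector components and signs. For one choice, the sum of the $|S|$ corresponding scalar martingales exceeds a constant times $|S|$. Increments belonging to disjoint pairs are conditionally independent. The Azuma–Hoeffding inequality therefore gives the bound $e^{-\kappa K|S|}$.

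*Second alternative.* Let $P^\circ$ be the law under which, from time $t_0$ on, neurons outside $S$ ignore their inputs from $S$. Over two blocks this changes $O(|S|K^2)$ spin updates, each by a field $O(|S|/K)$. Each such update multiplies the second moment of $dP/dP^\circ$ by at most $1+O(|S|^2/K^2)$. That moment is thus bounded for fixed $|S|$. By the Cauchy–Schwarz inequality, it suffices to prove the bound under $P^\circ$.

Under $P^\circ$, the whole path of the outside spins is independent of the clocks of the synapses entering $S$. In the first block it is also independent of the initial values of these synapses. Let $\chi_{ij}(r)$ indicate a ring. Then
$$d_{ij}(r+1)-d_{ij}(r)=q(A+s_is_jA')d_{ij}(r)+(\chi_{ij}(r)-q)(A+s_is_jA')e_{ij}(r). \tag{16}$$

Call coefficients $b_{ij}\in[-1,1]$ admissible if they are functions of the outside path and vanish for $j\in S$. For small $\lambda>0$ put $h=\lambda^2K|S|$, and define
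$$\Gamma(t)=\sup\Big\|\sum_{i\in S}\|\langle b_{ij}d_{ij}(r_i)\rangle_i\|\Big\|_{L^h(P^\circ)}.$$
The supremum is over admissible coefficients and deterministic times $r_i\in[t_0,t]$.

Sum (16) over time. In its first term, $s_i(r)$ is a common factor of modulus one, and $b_{ij}s_j(r)$ is again admissible. This term therefore contributes at most $Cq\sum_{r<t}\Gamma(r)$.

Write $Y/K$ for the contribution of the second term and of $d_{ij}(t_0)$. Then $Y$ is a maximum, over $2^{n|S|}$ choices of signs, of scalar sums. Given the outside path, each sum is a martingale with bounded increments and total conditional variance at most $CK|S|$. Hence
$$E^\circ e^{\lambda Y}\le2^{n|S|}e^{Ch}.$$
Since $Y^h\le(h/\lambda)^he^{\lambda Y}$, we get $\|Y/K\|_{L^h}\le C\lambda|S|$ for large $K$. Gronwall's inequality now gives $\Gamma\le C\lambda|S|$ on both blocks.

The inputs lying in $S$ contribute only $O(|S|/K)$ to (15). By Markov's inequality, the second alternative holds on all of $S$ with $P^\circ$-probability at most $(C\lambda/\delta)^h$. For small $\lambda$, chosen independently of $|S|$, this is at most $e^{-\lambda^2K|S|}$. ∎
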